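# Nonnegative Ricci curvature in the bi-Lipschitz class of a covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick proved that the first relative $L^2$-Betti number of an infinite normal covering of a compact manifold $M$ vanishes if the covering carries a bi-Lipschitz metric of bounded geometry with nonnegative Ricci and mean curvature on arbitrarily large balls. We classify the manifolds satisfying this hypothesis. Outside dimension 4 (and dimension 5 when there is boundary), some covering carries such a metric if and only if a *finite* covering has a metric with nonnegative Ricci and mean curvature everywhere. For closed $M$ we obtain, without bounded geometry, a topological splitting of a finite cover and the vanishing of all $L^2$-Betti numbers. We also remove bounded geometry from Schick's vanishing theorem in every degree.

## 1. Introduction

Let $M$ be a compact connected smooth $n$-manifold, $n\ge2$, possibly with boundary. Let $X$ be its universal cover and $\Gamma=\pi_1M$. We write $g$ for a fixed metric on $M$ and for its lifts.

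A smooth metric $h$ on a covering is **$\Lambda$-bi-Lipschitz** if $\Lambda^{-2}g\le h\le\Lambda^2g$. It need not be invariant under any deck transformation. A set is **eventually large** if it contains balls of every radius. The mean curvature $H$ of the boundary is positive for a Euclidean ball. Bounded geometry is meant as in [Sch, Definition 3.1]. Schick's hypothesis is:

> **(S)** Some covering $\bar M$ of $M$ carries a bi-Lipschitz metric of bounded geometry with $\mathrm{Ric}\ge0$ and $H\ge0$ on an eventually large set.

### Previous results

Roe [Ro] obtained $L^2$-obstructions to such metrics for amenable coverings of closed manifolds. Schick [Sch, Theorems 1.2 and 6.7] proved that (S) implies $b^1_{(2)}(\bar M,\partial\bar M)=0$ when $\bar M$ is infinite and normal. He also proved an analogue for $p$-forms, again assuming bounded geometry.

More is known for *invariant* metrics.

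- By Cheeger–Gromoll [CG], a closed manifold with $\mathrm{Ric}\ge0$ is finitely covered by $T^k\times N$ with $N$ simply connected. The proof uses that $\Gamma$ acts isometrically.
- The recent fibration theorems of Huang–Huang–Wang–Zhu [HHWZ] and Wang [W] for almost nonnegative Ricci curvature also concern invariant metrics.
- Lawson–Michelsohn [LM, Theorem 1.1] proved that, for $\partial M\neq\emptyset$ and $n\ne4$, $M$ has a metric with $\sec>0$ and $H>0$ if and only if $\pi_1(M,\partial M)=0$. For $n=3$ this uses the Poincaré conjecture.

Without invariance, Le Donne–Pankka [LP] showed that $\Gamma$ is virtually abelian if a closed oriented $M$ receives a map of bounded length distortion from $\mathbb R^n$. Attie [At, Theorem 1.3] considers a *given* homotopy equivalence $T^k\times N\to M$ with $n\ge5$. He shows that it is virtually homotopic to a diffeomorphism if its lift is homotopic, with bounded geometry, to a smooth quasi-isometry.

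### New results

Call a sequence of smooth metrics $g_j$ on $X$ **admissible** if:

- they are $\Lambda$-bi-Lipschitz for one $\Lambda$;
- for each compact $C\subset X$ and $\varepsilon>0$, and all large $j$, we have $\mathrm{Ric}_{g_j}\ge-\varepsilon$ on $C$ and $H_{g_j}\ge-\varepsilon$ on $C\cap\partial X$.

Call it **tame** if the $g_j$ also have bounded geometry with constants independent of $j$.

A metric as in (S) gives a tame admissible sequence: lift it to $X$, and use $\Gamma$ to move the centres of larger and larger good balls into a fixed compact set. If bounded geometry is omitted from (S), the same construction gives an admissible sequence.

**Theorem A.** *Assume $n\ne4$ if $M$ is closed, and $n\ne4,5$ otherwise. The following are equivalent.*

1. *$M$ satisfies (S).*
2. *$X$ carries a tame admissible sequence.*
3. *One of the following holds, where $k\ge0$ and $N$ is a closed simply connected manifold, possibly a point, with $\mathrm{Ric}\ge0$:*
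   - *$M$ is closed and a finite cover is diffeomorphic to $T^k\times N$;*
   - *a finite cover of $M$ is diffeomorphic to $[0,1]\times T^k\times N$;*
   - *$\partial M\ne\emptyset$ and $\pi_1(M,\partial M)=0$, that is, $\partial X$ is connected.*
4. *A finite cover of $M$ has a metric with $\mathrm{Ric}\ge0$ and $H\ge0$ everywhere.*

*In the excluded dimensions, (2) implies a weaker form of (3). In the first alternative the cover is homeomorphic to $T^k\times N$. In the second it is an h-cobordism with one end homeomorphic to $T^k\times N$.*

The next two theorems need neither bounded geometry nor any restriction on the dimension.

**Theorem B.** *If $M$ is closed and $X$ carries an admissible sequence, then a finite cover of $M$ is homeomorphic to $T^k\times K$, with $K$ a compact simply connected geodesic space. All $L^2$-Betti numbers of every infinite normal covering of $M$ vanish.*

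For compactly supported $p$-forms whose pullback to the boundary is zero, write the Bochner formula [Sch, (6.1)] as
$$\|d\omega\|^2+\|\delta\omega\|^2=\|\nabla\omega\|^2+\int\langle\mathcal R_p\omega,\omega\rangle+\int_{\partial}\langle\mathcal B_p\omega,\omega\rangle. \tag{1}$$
In Schick's notation $\mathcal R_p=-\mathcal R^W_p$ and $\mathcal B_p=-\mathcal S_p$. For $p=1$ these terms are given by $\mathrm{Ric}$ and $H$.

**Theorem C.** *Let $(V,g)$ be a connected noncompact oriented Riemannian $n$-manifold, possibly with boundary, whose isometry group acts cocompactly. Suppose there are $\Lambda$-bi-Lipschitz metrics $g_j$ and points $x_j$ with*
$$\mathcal R_p(g_j)\ge-1/j,\qquad \mathcal B_p(g_j)\ge-1/j\qquad\text{on }B_g(x_j,j).$$
*Then the space $\mathcal H^p(V,\partial V)$ of relative $L^2$-harmonic $p$-forms is zero. With $\mathcal B_{n-p}$ in place of $\mathcal B_p$, the absolute space $\mathcal H^p(V)$ is zero.*

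This contains [Sch, Theorem 6.7], with both curvature conditions imposed on the same eventually large set, as in the proof given there.

The main step towards Theorems A and B is the following topological result. In contrast to Attie's theorem, it assumes no relation between the deck action and the product structure. In particular, the homotopy type of the finite cover is part of the conclusion.

**Theorem D.** *Let $M$ be closed, $K$ a compact metric space, and $\psi:\mathbb R^k\times K\to(X,g)$ a bi-Lipschitz homeomorphism.*

(a) *A finite cover of $M$ is homeomorphic to $T^k\times K$.*

(b) *Suppose also that $n\ne4$, that $K$ is a closed Riemannian manifold, and that $\psi$ is a locally uniform limit of smooth embeddings defined on open sets exhausting $\mathbb R^k\times K$. Then a finite cover of $M$ is diffeomorphic to $T^k\times K$.*

### Sharpness and scope

*Bi-Lipschitz cannot be weakened to quasi-isometric.* Let $M$ be a principal $SU(2)$-bundle over $T^4$ with $c_2\ne0$. A trivialization $X\cong\mathbb R^4\times S^3$ gives a product metric with bounded geometry and $\sec\ge0$. The identity is a coarse quasi-isometry from this metric to $g$. By the Gysin sequence, every finite cover of $M$ has $b_3=4$. A product as in Theorem B would have $k=4$ and $K\simeq S^3$, hence $b_3=5$. So $X$ has no admissible sequence, although $\Gamma$ is abelian.

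*The finite cover is necessary.* For $n\ge5$ there are exotic tori finitely covered by the standard torus [Wall, §15A]. They satisfy (S), but by Bochner's theorem they have no metric with $\mathrm{Ric}\ge0$.

I do not prove the smooth equivalence in the excluded dimensions, nor that $K$ in Theorem B can be chosen smooth.

## 2. Limits of admissible sequences

Fix an admissible sequence. Its distance functions lie between $\Lambda^{-1}d_g$ and $\Lambda d_g$. By Arzelà–Ascoli we may assume that they converge locally uniformly to a metric $d_0$ on $X$. Let $\mathcal D$ be the closure of the $\Gamma$-orbit of $d_0$ under locally uniform convergence. It is compact and $\Gamma$-invariant, and its elements satisfy the same bounds.

Suppose $d=\lim\gamma_i^*d_0$. If $j(i)$ grows fast enough, then $\gamma_i^*g_{j(i)}$ is admissible and its distance functions converge to $d$. Thus every $(X,d)$ with $d\in\mathcal D$ is a proper geodesic space and a pointed Gromov–Hausdorff limit of an admissible sequence. We denote that sequence by $g_j$ again.

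In the tame case we apply smooth Cheeger–Gromov compactness; for manifolds with boundary see [Mü, Theorem A]. After passing to a subsequence, it gives:

- a complete smooth manifold $(Z,h)$;
- pointed, boundary-preserving smooth embeddings $\psi_j$ of exhausting open subsets of $Z$ into $X$, with exhausting images, such that $\psi_j^*g_j\to h$ smoothly.

Hence $\mathrm{Ric}_h\ge0$ and $H_h\ge0$. By Arzelà–Ascoli, the $\psi_j$ subconverge locally uniformly to an isometry
$$\psi:(Z,d_h)\to(X,d). \tag{2}$$

**Proposition 2.1.** *If $M$ is closed, then for some $d\in\mathcal D$ the space $(X,d)$ is isometric to $\mathbb R^k\times K$ with $K$ compact.*

*Proof.* We use the Cheeger–Colding splitting theorem [CC, Theorem 6.64]. It says that a pointed limit of complete $n$-manifolds, with $\mathrm{Ric}\ge-\varepsilon_j\to0$ on balls of radius $R_j\to\infty$ about the base points, splits isometrically along any line it contains.

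Choose $d\in\mathcal D$ and a splitting $(X,d)=\mathbb R^k\times K$ with $k$ maximal. This is possible since $k\le n$. Suppose $K$ is noncompact, and let $c$ be a ray in $K$. Move the points $(0,c(i))$ into a compact set by elements of $\Gamma$ and pass to a limit. We obtain $d'\in\mathcal D$ with $(X,d')\cong\mathbb R^k\times K'$, where $K'$ is a pointed limit of $(K,c(i))$.

The rays $t\mapsto c(i+t)$, $t\ge-i$, subconverge to a line $\ell$ in $K'$. The Busemann function of $\{0\}\times\ell$ is $(v,y)\mapsto b_\ell(y)$. Splitting along this line gives
$$(X,d')\cong\mathbb R\times\mathbb R^k\times b_\ell^{-1}(0),$$
contradicting maximality. ∎

## 3. Bundles over tori

Let $\mu_m:T^k\to T^k$ be multiplication by $m$, where $T^k=\mathbb R^k/\mathbb Z^k$. The next proof applies to obstruction classes the volume-versus-boundary argument used for characteristic classes by Roe [Ro] and Attie–Block–Weinberger [ABW].

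**Lemma 3.1.** *Let $\mathcal G$ be a metrizable, locally contractible topological group and $P\to T^k$ a principal $\mathcal G$-bundle. Suppose $\mathbb R^k\to T^k$ has a lift $s:\mathbb R^k\to P$ whose translates $s(\cdot+\gamma)$, $\gamma\in\mathbb Z^k$, are relatively compact in the compact-open topology. Then $\mu_m^*P$ is trivial for some $m\geq1$.*

*Proof.* The hypothesis passes to $\mu_m^*P$, using the lift $t\mapsto([t],s(mt))$. So we may make such pullbacks repeatedly.

The identity component $\mathcal G_0$ is open, so $P/\mathcal G_0\to T^k$ is a covering. The image of $s$ in it is a whole component. That component is relatively compact, hence a finite covering. After a pullback it is a section, which reduces $P$ to a $\mathcal G_0$-bundle containing the image of $s$. We may therefore assume that $\mathcal G$ is path connected.

Give $T^k$ and $\mathbb R^k$ their standard cubical cell structures. There is a section over the 1-skeleton of $T^k$. Suppose $\sigma$ is a section over the $(j-1)$-skeleton, where $2\le j\le k$, and let
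$$o\in C^j(T^k;\pi_{j-1}\mathcal G)$$
be its obstruction cocycle. The coefficients are untwisted because $\mathcal G$ is connected.

It suffices to show that $o$ has finite order. Indeed, $\mu_m$ is cellular and multiplies cellular $j$-cochains by $m^j$. A suitable pullback of $\sigma$ then extends over the $j$-skeleton, and the lemma follows by induction.

Let $S$ be the $(j-1)$-skeleton of $\mathbb R^k$. Define $u:S\to\mathcal G$ by $\sigma([t])=s(t)u(t)$. The translates of $u$ are relatively compact. Hence $u$ is uniformly continuous and takes values in a compact set $C$.

Fix a $j$-cell $e$ of $T^k$. For every lift $\tilde e$, the map $u|_{\partial\tilde e}$ represents $o(e)$, because $s$ trivializes the bundle over $\tilde e$. Let $Q_R$ be the cube $[0,R]^j$, $R\in\mathbb N$, in the coordinate plane corresponding to $e$. Summing over its cells gives
$$u_*[\partial Q_R]=R^j\operatorname{hur}(o(e))\quad\text{in }H_{j-1}(\mathcal G;\mathbb Q), \tag{3}$$
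where hur is the Hurewicz map.

We claim that every $c\in H^{j-1}(\mathcal G;\mathbb Q)$ satisfies
$$\langle c,u_*[\partial Q_R]\rangle=O(R^{j-1}). \tag{4}$$
Since $\mathcal G$ is paracompact and locally contractible, its singular and Alexander–Spanier cohomology agree [Sp, §6.9]. So $c$ is represented by a function $\varphi:\mathcal G^j\to\mathbb Q$ whose coboundary vanishes on all tuples lying in a member of some open cover. On cycles made of simplices subordinate to this cover, $c$ is computed by evaluating $\varphi$ at the vertices.

Choose $\lambda>0$ so that each subset of $C$ of diameter at most $3\lambda$ lies in a member of the cover. Choose a function $r:C\to C$ with finite image that moves points by less than $\lambda$. Subdivide $S$ periodically into simplices whose $u$-images have diameter less than $\lambda$.

The pairing in (4) is then a sum of $O(R^{j-1})$ terms $\pm\varphi(u(v_0),\dots,u(v_{j-1}))$. By the prism identity, replacing $u$ by $r\circ u$ does not change this sum over a cycle. After that replacement the terms take only finitely many values. This proves (4).

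By (3) and (4), $\operatorname{hur}(o(e))=0$. The rational Hurewicz map of a path-connected topological group is injective [MM, Appendix]. Hence $o(e)$ is torsion. There are finitely many cells $e$, so $o$ has finite order. ∎

**Lemma 3.2.** *Let $E$ be an infinite loop space and $K$ a compact ANR. If $\xi\in[T^k\times K,E]$ satisfies $m\xi=0$, then*
$$(\mu_m\times\mathrm{id})^*\xi=\mathrm{pr}_K^*\big(\xi|_{\{0\}\times K}\big).$$

*Proof.* In the associated cohomology theory, $E^0(S^1\times B)=E^0(B)\oplus E^{-1}(B)$. The degree $m$ map of $S^1$ acts by $(1,m)$. On classes killed by $m$, it therefore acts as the constant map does. Apply this to each circle factor. ∎

## 4. Proof of Theorem D

If $k=0$, then $X$ is a finite cover. In (b), the approximating embeddings are then eventually diffeomorphisms. So assume $k\ge1$.

The group $\Gamma$ is quasi-isometric to $\mathbb R^k$. By the theorem of Gromov and Pansu (see [Sh]), it contains $\mathbb Z^k$ with finite index. Passing to a finite cover, we assume $\Gamma=\mathbb Z^k$.

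The space $K$ is a retract of $X$, so it is a simply connected compact ANR. The product $T^k\times K$ is a closed topological $n$-manifold, being covered by $\mathbb R^k\times K\cong X$. It is orientable because its deck translations are isotopic to the identity. Fix $x_0\in X$ and $y_0\in K$.

### Step 1. An equivariant family of product structures

Put $W=\mathbb R^k\times K\times\mathbb R$. The compact space $D^{k+1}\times K$ is a manifold with boundary, since it is locally homeomorphic to $X\times[0,\infty)$. Its interior is homeomorphic to $W$.

By Černavskiĭ [Če] and Edwards–Kirby [EK], the homeomorphism group of the interior of a compact manifold is locally contractible in the compact-open topology. Thus $\mathcal G=\operatorname{Homeo}(W)$ is a metrizable, locally contractible topological group.

Let $\mathcal F$ be the space of homeomorphisms $W\to X\times\mathbb R$. It is a right $\mathcal G$-torsor with a commuting left action of $\mathbb Z^k$ through $X$. Form the principal bundle
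$$P=(\mathbb R^k\times\mathcal F)/\mathbb Z^k\to T^k,\qquad \gamma(t,\Phi)=(t+\gamma,\gamma\Phi).$$

For $\gamma\in\mathbb Z^k$, let $q(\gamma)$ be the $\mathbb R^k$-coordinate of $\psi^{-1}(\gamma x_0)$. This function is Lipschitz. Extend it to a Lipschitz map $q:\mathbb R^k\to\mathbb R^k$, and set
$$\Psi_t(v,y,r)=(\psi(v+q(t),y),r),\qquad s(t)=[t,\Psi_t].$$
Writing $\tau_w$ for translation of the first factor of $W$ by $w$, we have
$$s(t+\gamma)=\big[t,\ (\gamma^{-1}\Psi_\gamma)\circ\tau_{q(t+\gamma)-q(\gamma)}\big].$$

The homeomorphisms $\gamma^{-1}\Psi_\gamma$ are uniformly bi-Lipschitz. They send $(0,y_0,0)$ into a bounded set, because $K$ is bounded. By Arzelà–Ascoli, applied to them and their inverses, they are relatively compact in $\mathcal F$. The maps $t\mapsto q(t+\gamma)-q(\gamma)$ are uniformly Lipschitz and vanish at $0$, so they too are relatively compact. Hence Lemma 3.1 applies.

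We obtain $\Gamma'=m\mathbb Z^k$ and a continuous family $\Phi_t\in\mathcal F$, $t\in\mathbb R^k$, with
$$\Phi_{t+\gamma}=\gamma\Phi_t\qquad(\gamma\in\Gamma').$$
Multiplying on the right by a fixed element of $\mathcal G$, we arrange that $\Phi_0=\psi\times\mathrm{id}$.

### Step 2. A tangential homotopy equivalence

Put $M'=X/\Gamma'$ and $Y=(\mathbb R^k/\Gamma')\times K$. Choose a continuous $\mathbb Z^k$-equivariant map $p:X\to\mathbb R^k$. It is a quasi-isometry. The homeomorphism
$$X\times\mathbb R^k\times\mathbb R\to\mathbb R^k\times W,\qquad (x,v,r)\mapsto\big(p(x)+v,\ \Phi_{p(x)+v}^{-1}(x,r)\big)$$
is equivariant when $\Gamma'$ acts only on the first factor of each side. It descends to a homeomorphism
$$M'\times\mathbb R^{k+1}\cong Y\times\mathbb R^{k+1}.$$
Restricting to $M'\times\{0\}$ and projecting to $Y$ gives a homotopy equivalence $f:M'\to Y$. It preserves stable topological tangent bundles.

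*We claim that the lift $\tilde f:X\to\mathbb R^k\times K$ is properly homotopic to a homeomorphism.* We have
$$\tilde f(x)=\big(p(x),\ \mathrm{pr}_K\Phi_{p(x)}^{-1}(x,0)\big).$$
Replace $\Phi_{p(x)}$ by $\Phi_{\lambda p(x)}$, with $\lambda$ going from $1$ to $0$. This homotopy is proper, since the first coordinate does not change. It deforms $\tilde f\psi$ to $(v,y)\mapsto(p\psi(v,y),y)$.

A straight-line homotopy with bounded tracks deforms this further to $a\times\mathrm{id}_K$, where $a(v)=p\psi(v,y_0)$. The map $a$ is a continuous quasi-isometry of $\mathbb R^k$. It has a continuous quasi-inverse, so it is a proper homotopy equivalence. It is therefore properly homotopic to the identity or to a reflection. This proves the claim.

### Step 3. Proof of (a)

In dimensions at most 3, homotopy equivalent closed manifolds with free abelian fundamental group are homeomorphic. In dimension 3 this follows from geometrization. So let $n\ge4$.

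The Whitehead group of $\mathbb Z^k$ vanishes. We use the topological surgery exact sequence
$$H_{n+1}(Y;\mathbb L\langle1\rangle)\xrightarrow{A}L_{n+1}(\mathbb Z[\mathbb Z^k])\to\mathcal S(Y)\xrightarrow{\eta}[Y,G/\mathrm{Top}].$$
See [KS], [Wall] and [Ra, §18]. It also holds for $n=4$, because abelian groups are good [FQ, Chapter 11].

The assembly map $A$ factors as
$$H_{n+1}(Y;\mathbb L\langle1\rangle)\to H_{n+1}(T^k;\mathbb L\langle1\rangle)\to L_{n+1}(\mathbb Z[\mathbb Z^k]).$$
The first arrow is onto because $Y\to T^k$ has a section. The second is an isomorphism by the Shaneson–Wall computation, since $n+1>k$. So $A$ is onto, and a homotopy equivalence to $Y$ with zero normal invariant is homotopic to a homeomorphism. The same holds for the finite covers of $Y$.

Since $f$ is tangential, $\eta(f)$ maps to zero in $[Y,B\mathrm{Top}]$. It therefore comes from $[Y,G]$, which is finite because $G$ has finite homotopy groups. So $\eta(f)$ has finite order for the Whitney-sum infinite loop structure on $G/\mathrm{Top}$.

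Normal invariants are natural under coverings, and for noncompact manifolds they are invariants of proper homotopy [Ta]. By Step 2, $\eta(f)$ pulls back to zero on $\mathbb R^k\times K$. Hence it restricts to zero on $\{0\}\times K$. By Lemma 3.2, the lift of $f$ to a suitable finite cover has zero normal invariant. This proves (a).

### Step 4. Proof of (b)

For $n\le3$, (b) follows from (a). Let $n\ge5$ and write $N=K$. We use a form of the Novikov–Kirby torus trick.

By [KS, Essays I and IV], concordance classes of smoothings of a smooth boundaryless manifold $B$ of dimension at least 5 are classified by $[B,\mathrm{Top}/O]$. The classification is natural for open subsets and coverings, and concordant smoothings are diffeomorphic. The space $\mathrm{Top}/O$ is an infinite loop space with finite homotopy groups.

Let $F:M'\to T^k\times N$ be a homeomorphism from a finite cover, as in (a). Use $F\times\mathrm{id}$ to transport the smooth structure of $M'\times\mathbb R$ to $T^k\times N\times\mathbb R$. By Lemma 3.2, after a further finite cover its class is $\mathrm{pr}_N^*\alpha$ for some $\alpha\in[N,\mathrm{Top}/O]$.

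Reordering factors, put
$$\bar F=\tilde F\times\mathrm{id}:X\times\mathbb R\to\mathbb R^{k+1}\times N,\qquad \bar\psi=\psi\times\mathrm{id}.$$
The smoothing transported by $\bar F$ also has class $\mathrm{pr}_N^*\alpha$. Restricting it gives:

> $(*)$ If $O\subset\mathbb R^{k+1}$ is open and diffeomorphic to $T^k\times\mathbb R$, then $\bar F^{-1}(O\times N)$ is diffeomorphic to $M'\times\mathbb R$.

Embed a torus $T\cong T^k$ smoothly in the unit ball of $\mathbb R^{k+1}$. Let $O_0\cong T^k\times\mathbb R$ be its open tubular neighbourhood of some small radius $\varepsilon$.

The map $\theta=\bar F\bar\psi=(\theta_1,\theta_2)$ is a self-homeomorphism and a quasi-isometry of $\mathbb R^{k+1}\times N$. Along a sequence $r\to\infty$, the maps $(v,y)\mapsto r^{-1}\theta_1(rv,y)$ converge locally uniformly to a bi-Lipschitz map $b(v)$ independent of $y$. By Rademacher's theorem, $b$ has an invertible derivative $D$ at some point $v_0$. Put
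$$A_1v=r(v_0+\lambda v),\qquad A_2v=r(b(v_0)+\lambda Dv).$$
Choosing first $\lambda>0$ small and then $r$ large, we get
$$|A_2^{-1}\theta_1(A_1v,y)-v|<\varepsilon\qquad(|v|\le1,\ y\in N). \tag{5}$$

Let $U=\bar F^{-1}(A_2O_0\times N)$. By $(*)$, it is diffeomorphic to $M'\times\mathbb R$. By (5), the formula $e(v,y)=\bar\psi(A_1v,y)$ defines a map $e:T\times N\to U$. Also by (5), $\bar Fe$ is homotopic within $A_2O_0\times N$ to
$$(v,y)\mapsto(A_2v,\theta_2(0,y)).$$
Since $\theta$ is a homeomorphism, $\theta_2(0,\cdot)$ is a homotopy equivalence of $N$. So $e$ is a homotopy equivalence.

Replace $\psi$ in the definition of $e$ by a sufficiently close smooth embedding. This gives a smooth hypersurface $\Sigma\cong T^k\times N$ in $M'\times\mathbb R$ whose inclusion is a homotopy equivalence.

Such a hypersurface separates the two ends. By van Kampen's theorem and Mayer–Vietoris in the universal cover, its inclusion into either closed side is a homotopy equivalence. Hence, for large $R$, the region between $\Sigma$ and $M'\times\{R\}$ is a smooth h-cobordism. Its dimension is at least 6 and $\mathrm{Wh}(\mathbb Z^k)=0$. By the s-cobordism theorem, $M'$ is diffeomorphic to $T^k\times N$. ∎

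## 5. Proofs of Theorems B and A

### Proof of Theorem B

Proposition 2.1 and Theorem D(a) give a finite-index subgroup $\Gamma'\cong\mathbb Z^k$ with $X/\Gamma'\cong T^k\times K$.

Let $\bar M=X/\Pi$ be an infinite normal covering. Then $\hat M=X/(\Pi\cap\Gamma')$ is a finite cover of $\bar M$. It is also a normal cover of $T^k\times K$ with infinite abelian deck group $Q$.

Using translations, every element of $Q$ is $Q$-equivariantly homotopic to the identity of $\hat M$. So $Q$ acts trivially on the reduced $L^2$-cohomology. That cohomology embeds equivariantly in a finite sum of copies of $\ell^2(Q)$, which has no nonzero invariant vectors. It is therefore zero.

By Dodziuk's $L^2$-Hodge theorem [Do], $\hat M$ has no nonzero $L^2$-harmonic forms. Such forms pull back under finite covers, so $\bar M$ has none either. ∎

### Proof of Theorem A

We saw (1)⇒(2) in the introduction. For (4)⇒(1), lift the metric to $X$. The implication (3)⇒(4) follows from product metrics and the Lawson–Michelsohn theorem quoted above. It remains to prove (2)⇒(3).

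**Closed case.** Take $d$ as in Proposition 2.1 and $\psi:Z\to X$ as in (2) of Section 2. By the Cheeger–Gromoll splitting theorem, the splitting of $Z$ is a Riemannian product $\mathbb R^k\times N$. Here $N$ is closed and simply connected, with $\mathrm{Ric}\ge0$. The map $\psi$ is bi-Lipschitz and is a locally uniform limit of smooth embeddings. Theorem D gives the conclusion, including the homeomorphism when $n=4$.

**Boundary case.** If $\partial X$ is connected, the third alternative holds. Otherwise, put
$$a=\inf\{d(x,y):d\in\mathcal D,\ x,y\text{ in different components of }\partial X\}.$$
A collar of $\partial M$ and the bi-Lipschitz bound show that $a>0$.

The infimum is attained. Indeed, translate a minimizing sequence $(d_i,x_i,y_i)$ so that $x_i$ stays in a compact set, and pass to a limit $(d,x,y)$. The points $x$ and $y$ lie in different components, since components are open in $\partial X$.

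Let $\psi:Z\to(X,d)$ be the isometry from Section 2. Let $A$ be the boundary component containing $\psi^{-1}(x)$, and put $B=\partial Z\setminus A$. Write $\rho_A,\rho_B$ for the distances to these sets. Then $\rho_A+\rho_B\ge a$, with equality along a shortest path from $\psi^{-1}(x)$ to $\psi^{-1}(y)$. By minimality of $a$, this path meets $\partial Z$ only at its endpoints.

We now follow Kasue's argument [Ka]. Near an interior point where equality holds, both distances are less than $a$. Shortest paths to $A$ or to $B$ therefore meet the boundary only at their ends. Laplacian comparison, with $\mathrm{Ric}\ge0$ and $H\ge0$, gives $\Delta\rho_A\le0$ and $\Delta\rho_B\le0$ there in the barrier sense, where $\Delta=\operatorname{div}\nabla$.

By the strong maximum principle, the equality set is open in the connected interior of $Z$. It is also closed and nonempty, so $\rho_A+\rho_B\equiv a$. Hence $\rho_A$ is harmonic and smooth in the interior, with $|\nabla\rho_A|=1$. Bochner's formula shows that $\nabla\rho_A$ is parallel. Thus
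$$Z\cong[0,a]\times A$$
isometrically, and $\mathrm{Ric}_A\ge0$.

So $\partial X$ has exactly two components, and each is a deformation retract of $X$. Let $\Gamma_0\le\Gamma$ be the subgroup, of index at most two, that preserves both. Then $X/\Gamma_0$ is an h-cobordism. Its end $\Sigma=\psi(A)/\Gamma_0$ is a closed manifold with universal cover $\psi(A)$.

Restrict the tame sequence converging to $d$ to $\psi(A)$. The restricted metrics are $\Lambda$-bi-Lipschitz. They have uniformly bounded geometry, by the Gauss equation and the bound on the boundary injectivity radius. Their pullbacks by $\psi_j$ converge smoothly to the metric of $A$. So they form a tame admissible sequence for $\Sigma$.

By the closed case, which is trivial when $\Sigma$ is a circle, a finite cover of $\Sigma$ is homeomorphic to $T^k\times N$. We may take it diffeomorphic to $T^k\times N$ if $n-1\ne4$. The corresponding finite cover of $X/\Gamma_0$ is an h-cobordism on this manifold.

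For $n\ge6$ this h-cobordism is a smooth product, since $\mathrm{Wh}(\mathbb Z^k)=0$. For $n\le3$ it is a product by the classification of surfaces and geometrization. ∎

**Remark.** Suppose $M$ is closed, $n\ne4$, and the metric in (S) has $\sec\ge0$, or is Ricci-flat, on an eventually large set. Every limit $Z$ above inherits that condition. So a finite cover of $M$ has a metric with $\sec\ge0$, or a Ricci-flat metric, respectively.

## 6. Proof of Theorem C

Cocompactness implies that $V$ is complete and, being noncompact, has infinite volume. After applying isometries, we may assume that the $x_j$ lie in a fixed compact set.

Let $\mathcal E$ be the $L^2$-closure of the differentials of compactly supported smooth $(p-1)$-forms with zero pullback to $\partial V$. We use the Hodge decomposition for complete manifolds with boundary [Sch, Definition 5.5, Theorem 5.6 and the proof of Lemma 7.5]. It requires no bounded geometry, and gives two facts:

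- relative $L^2$-harmonic forms are smooth, closed and coclosed;
- the $h$-orthogonal sum $\mathcal H^p(V,\partial V;h)\oplus\mathcal E$ is the same space for all bi-Lipschitz metrics $h$.

Let $\omega\in\mathcal H^p(V,\partial V;g)$, and let $\omega_j\in\omega+\mathcal E$ be its $g_j$-harmonic representative. Then $\|\omega_j\|_{g_j}\le\|\omega\|_{g_j}$. So the forms $\omega_j$ and the functions $u_j=|\omega_j|_{g_j}$ are bounded in $L^2(g)$. Since $\omega$ is $g$-orthogonal to $\mathcal E$,
$$\langle\omega_j,\omega\rangle_{L^2(g)}=\|\omega\|_{L^2(g)}^2. \tag{6}$$

Fix a compactly supported smooth function $\chi:V\to[0,1]$. With respect to $g_j$,
$$|d(\chi\omega_j)|^2+|\delta(\chi\omega_j)|^2=|d\chi|^2u_j^2.$$
Apply (1) to $\chi\omega_j$, use Kato's inequality, and convert all norms to $g$. For large $j$ we get
$$\|d(\chi u_j)\|_2^2\le C\Big(\|d\chi\|_\infty^2+\frac1j+\frac1j\int_{\partial V}(\chi u_j)^2\Big),$$
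with $C$ independent of $j$ and $\chi$.

The trace inequality for the fixed metric $g$ bounds the boundary integral by $C_\chi\big(\|d(\chi u_j)\|_2^2+\|\chi u_j\|_2^2\big)$. Absorbing this term gives
$$\limsup_{j\to\infty}\|d(\chi u_j)\|_2^2\le C\|d\chi\|_\infty^2.$$
By completeness, $\chi$ can equal $1$ on any given compact set while $\|d\chi\|_\infty$ is arbitrarily small. Hence $du_j\to0$ in $L^2_{\rm loc}$.

By Rellich's theorem, a subsequence of $u_j$ converges in $L^2_{\rm loc}$ to a constant. This constant lies in $L^2(V)$, so it is zero. Along the subsequence, $\omega_j$ is bounded in $L^2$ and tends to zero locally, hence weakly. Now (6) gives $\omega=0$.

For the absolute statement, apply this in degree $n-p$. The Hodge star intertwines $\mathcal R_p$ with $\mathcal R_{n-p}$ and exchanges the two boundary conditions. ∎

## References

- [At] O. Attie, *A surgery theory for manifolds of bounded geometry*, arXiv:math/0312017.
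- [ABW] O. Attie, J. Block, S. Weinberger, *Characteristic classes and distortion of diffeomorphisms*, J. Amer. Math. Soc. 5 (1992).
- [Če] A. V. Černavskiĭ, *Local contractibility of the group of homeomorphisms of a manifold*, Math. USSR-Sb. 8 (1969).
- [CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).
- [CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971); *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972).
- [Do] J. Dodziuk, *De Rham–Hodge theory for $L^2$-cohomology of infinite coverings*, Topology 16 (1977).
- [EK] R. Edwards, R. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971).
- [FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton, 1990.
- [HHWZ] H. Huang, X.-T. Huang, J. Wang, X. Zhu, *Fibrations, the first Betti number, and almost nonnegative Ricci curvature*, arXiv:2605.24380.
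- [Ka] A. Kasue, *Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary*, J. Math. Soc. Japan 35 (1983).
- [KS] R. Kirby, L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton, 1977.
- [LM] H. B. Lawson, M.-L. Michelsohn, *Embedding and surrounding with positive mean curvature*, Invent. Math. 77 (1984).
- [LP] E. Le Donne, P. Pankka, *Closed BLD-elliptic manifolds have virtually Abelian fundamental groups*, New York J. Math. 20 (2014).
- [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [Mü] O. Müller, *Cheeger–Gromov compactness for manifolds with boundary*, arXiv:1808.06458.
- [Ra] A. Ranicki, *Algebraic L-Theory and Topological Manifolds*, Cambridge, 1992.
- [Ro] J. Roe, *An index theorem on open manifolds I, II*, J. Differential Geom. 27 (1988).
- [Sch] T. Schick, *Geometry and analysis of boundary-manifolds of bounded geometry*, arXiv:math/9810107.
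- [Sh] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).
- [Sp] E. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
- [Ta] L. Taylor, *Surgery on Paracompact Manifolds*, Ph.D. thesis, University of California, Berkeley.
- [Wall] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
- [W] J. Wang, *Fibrations and nilpotent collapsing structure*, arXiv:2611.23726.
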